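\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}
\title{Critical points of simple 3-knots from diffeomorphisms of unknotted surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a 3-knot in the 5-sphere with infinite cyclic group, and let $m$ be the least number of generators of its Alexander module. We show that if $m\neq1$, then the least number of critical points of the height function on a knot isotopic to $K$ is exactly $2m+2$. If $m=1$, it is four or six.

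We also determine which modules, which signatures, and which connected summands occur among 3-knots with four critical points. The main step is to decide, for an unknotted surface of genus at least two in the 4-sphere, which isometries of the equivariant intersection form of the complement come from diffeomorphisms that fix the surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Scharlemann \cite{Sch} proved that the height function has more than four critical points on every nontrivial 2-knot in $S^4$, and Kuiper \cite{Kui} asked whether four can occur for a nontrivial 3-knot in $S^5$. Hughes, Kim, and Miller \cite{HKM} found nontrivial 3-knots with six critical points. Recently Kim, Nahm, and Tatsuoka \cite[Theorem~1.1]{KNT} answered Kuiper's question: using the barbell diffeomorphisms of Budney and Gabai \cite{BG}, they found infinitely many 3-knots with four. All of these knots are \emph{simple}, i.e.\ the fundamental group of the complement is $\Z$, and so is every 3-knot with four critical points (Lemma~\ref{lem:lower}).

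In this paper, we start from an arbitrary simple 3-knot and ask how many critical points it needs.

\begin{defn}[Morse number]
The \emph{Morse number} $\mathcal M(K)$ of a 3-knot $K$ is the least number of critical points of the height function of $S^5$ on a knot isotopic to $K$ on which it is Morse. If $K$ is simple, then $m(K)$ is the least number of generators of its \emph{Alexander module} $\pi_2(S^5\setminus K)$ over $\Lambda:=\Z[t^{\pm1}]$.
\end{defn}

\begin{thm}[Morse numbers of simple 3-knots; Subsection~\ref{sub:morse}]\label{thm:main}
Let $K$ be a simple 3-knot. If $m(K)\ne1$, then
\[
\mathcal M(K)=2m(K)+2 .
\]
If $m(K)=1$, then $\mathcal M(K)$ is $4$ or $6$.
\end{thm}

In particular, for every $g\ge2$, a simple 3-knot can be given at most $2g+2$ critical points if and only if its Alexander module can be generated by $g$ elements. For $g=1$ we prove the following. Recall that the signature $\sigma(K)$ of a 3-knot is that of a Seifert hypersurface; it is divisible by $16$ by Rokhlin's theorem.

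\begin{thm}[Four critical points; Subsection~\ref{sub:four}]\label{thm:four}\
\begin{enumerate}
\item The Alexander modules of the 3-knots with $\mathcal M\le4$ are exactly the modules $\Lambda/(\Delta)$ with $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=\Delta(-1)=1$. These are all of the cyclic Alexander modules of simple 3-knots.
\item Every multiple of $16$ is the signature of a 3-knot with four critical points.
\item A 3-knot is a connected summand of a 3-knot with four critical points if and only if it is simple and its Alexander module is cyclic.
\end{enumerate}
\end{thm}

\begin{rem}[Comparison with \cite{KNT}]
The 3-knots of \cite[Theorem~5.1]{KNT} form a family with two integer parameters. We use the same way of building 3-knots from diffeomorphisms, but barbells do not suffice for our theorems. A composition of barbell diffeomorphisms of the complement of the middle surface always gives a knot of signature zero (Remark~\ref{rem:barbell}). In higher dimensions, where the Whitney trick is available in the level sets, critical points of embeddings were studied by Kearton \cite{Kea1} and Sharpe \cite{Sha}.
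\end{rem}

\begin{rem}[The remaining case]
We do not know whether there is a simple 3-knot with $m(K)=1$ and $\mathcal M(K)=6$. By Theorem~\ref{thm:four}~(3), such a knot would satisfy $\mathcal M(K\#K')<\mathcal M(K)$ for some $K'$. Our argument stops here because it uses that $Sp_4(\Z[X])$ is generated by elementary matrices, and this fails for $SL_2(\Z[X])$ \cite{Coh}.
\end{rem}

\subsection{4-dimensional results}
Let $\Sigma_g\subset S^4$ be the unknotted surface of genus $g$. To an isometry $A$ of the equivariant intersection form on $\pi_2(S^4\setminus\Sigma_g)$ that induces the identity on $H_2(S^4\setminus\Sigma_g)$, we assign a winding number $\sigma(A)\in\Z$ (Subsection~\ref{sub:sig}). Theorem~\ref{thm:main} follows from the classification of simple knots by Levine and Trotter together with the next theorem.

\begin{thm}[Realizing isometries; Subsection~\ref{sub:real}]\label{thm:real}
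Let $g\ge2$. An isometry $A$ of $\pi_2(S^4\setminus\Sigma_g)$ is induced by a diffeomorphism of $S^4$ rel.\ $\Sigma_g$ if and only if it induces the identity on $H_2(S^4\setminus\Sigma_g)$ and $\sigma(A)\equiv0\pmod{16}$.
\end{thm}

\begin{rem}[Related work]
The plan of realizing isometries by realizing elementary generators goes back to Wall \cite{Wall1}. The mapping classes of $\Sigma_g$ that extend over $S^4$ were found by Montesinos \cite{Mon} and Hirose \cite{Hir}. Realization of isometries by homeomorphisms was studied by Conway and Powell \cite{CP}. Our diffeomorphism with $\sigma=16$ is modeled on Tange's proof \cite{Tan} of Akbulut's theorem \cite{Akb} that Scharlemann's manifold is standard. Tange caps off a punctured disk by oppositely framed vanishing cycles and applies a lemma of Gompf \cite[Lemma~2.2]{Gom}. We use a two-strand version of this move, run it around a closed cycle of knots, and compute the resulting signature.
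\end{rem}

\subsection{Organization}
In Section~\ref{sec:alg}, we encode simple 3-knots by unitary matrices. In Section~\ref{sec:diff}, we realize the elementary ones by diffeomorphisms. In Section~\ref{sec:16}, we construct a diffeomorphism with signature $16$ in genus one. In Section~\ref{sec:main}, we prove the theorems above. The generation results for unitary groups that we use there are proved in Appendix~\ref{app}, which depends only on Subsection~\ref{sub:unitary}.

\subsection{Conventions}
We work in the smooth category. Unless stated otherwise, manifolds are oriented and diffeomorphisms preserve orientation. A handlebody is 3-dimensional, and $N(\cdot)$ denotes a closed tubular neighborhood. In formulas for Blanchfield pairings and signatures, we suppress overall signs that depend only on orientation conventions; they play no role.

\section{Unitary matrices and simple 3-knots}\label{sec:alg}

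\subsection{The unitary group}\label{sub:unitary}
Write $t=s^2$, and give $\Z[s^{\pm1}]=\Lambda\oplus s\Lambda$ the involution $\bar s=s^{-1}$. Call an element \emph{real} if it is fixed by the involution. Put
\[
y:=s+s^{-1},\qquad z:=s-s^{-1},\qquad R:=\Z[y^2],\qquad I:=(1-t)\Lambda .
\]
Then $\Lambda=R\oplus tR$. The real elements of $\Lambda$ and of $s\Lambda$ form $R$ and $yR$, and those elements of $yR$ that vanish at $s=1$ form $yz^2R$. Since $s\Lambda$ contains no constant terms, every skew-Hermitian matrix over $s\Lambda$ has the form $\Theta-\Theta^*$. The values at $s=1$ of the Hermitian matrices over $s\Lambda$ are exactly the symmetric integer matrices with even diagonal.

Let $h$ be the skew-Hermitian form on $\Z[s^{\pm1}]^{2g}$, linear in the first variable, with $h(e_i,f_j)=\delta_{ij}$ and $h(e_i,e_j)=h(f_i,f_j)=0$. Put
\[
\Pi_i:=\Lambda e_i\oplus s\Lambda f_i,\qquad M_g:=\Pi_1\oplus\dots\oplus\Pi_g .
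\]
Let $L$ and $L'$ be the $\Lambda$-spans of the $e_i$ and of the $sf_i$. Let $U_g$ be the isometry group of $(M_g,h)$. Its elements are the matrices
\[
A=\begin{pmatrix}P&P'\\Q&Q'\end{pmatrix},\qquad P^*Q=Q^*P,\quad P'^*Q'=Q'^*P',\quad P^*Q'-Q^*P'=\Id,
\]
with $P,Q'$ over $\Lambda$ and $P',Q$ over $s\Lambda$. Let $U_g(I)$ be the subgroup of matrices that equal $\Id$ at $s=1$. We regard $U_g$ as a subgroup of $U_{g+1}$. Let $\delta_i\in U_g(I)$ be multiplication by $t$ on $\Pi_i$.

For orthogonal isotropic vectors $u,w$ and real $r$, define isometries
\[
E(u,w)x:=x+h(x,u)w+h(x,w)u,\qquad T_u(r)x:=x+r\,h(x,u)u .
\]
Note that $E(u,\lambda u)=T_u(\lambda+\bar\lambda)$.

\begin{defn}[Root elements]
The \emph{root elements} of $U_g$ are the $T_u(r)$ with $u\in\{e_i,f_i\}$ and $r\in yR$, and the $E(u,\lambda w)$ with $u\in\{e_i,f_i\}$, $w\in\{e_j,f_j\}$ and $i\ne j$. Here $\lambda$ lies in whichever of $\Lambda$, $s\Lambda$ makes the map preserve $M_g$. A root element has \emph{level $I$} if $r$ or $\lambda$ vanishes at $s=1$. Let $E_g$ be the group generated by the root elements, and let $E_g(I)$ be the normal closure in $E_g$ of those of level $I$.
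\end{defn}

\begin{lem}\label{lem:genus1}
Every $A\in U_1(I)$ is a power of $t$ times a matrix $\left(\begin{smallmatrix}a&yb\\yc&d\end{smallmatrix}\right)$ with $a,b,c,d\in R$ and $ad-y^2bc=1$. Moreover $a\equiv1\pmod{y^2z^2}$.
\end{lem}

\begin{proof}
We have $\det A=t^k$ for some $k$, and unitarity says that $A=(\det A)\bar A$. So $s^{-k}A$ is real. If $k$ were odd, its diagonal entries would lie in $yR$ and be even at $s=1$. Hence $k$ is even. As a polynomial in $y^2$, the entry $a$ equals $1$ at $4$ and $\pm1$ at $0$. The sign is $+$ since the two values agree modulo $4$.
\end{proof}

\subsection{Blanchfield pairings}
Let $\Lambda_0\subset\Q(t)$ consist of the fractions whose denominator is $\pm1$ at $t=1$. The Alexander module of a simple 3-knot carries the nonsingular skew-Hermitian Blanchfield pairing $\mathrm{Bl}$, with values in $\Lambda_0/\Lambda$. Multiplication by $z$ is an isomorphism $s\Lambda_0/s\Lambda\to\Lambda_0/\Lambda$.

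\begin{defn}
A Hermitian matrix $\beta$ over $s\Lambda_0$ \emph{represents} a simple 3-knot if its Alexander module has generators $x_i$ with $\mathrm{Bl}(x_j,x_i)=z\beta_{ij}$.
\end{defn}

By nonsingularity, the relations among the $x_i$ are the vectors $u$ such that $\beta u$ has entries in $s\Lambda$. So $\beta$ determines both the module and the pairing. We use the following classical results.

\begin{thm}[Levine \cite{Lev1,Lev2}, Trotter \cite{Tro}, Kearton \cite{Kea2}]\label{thm:class}
Let $K$ be a simple 3-knot with Seifert matrix $V$. Then $V+V^T$ is unimodular with signature $\sigma(K)$, the matrix $tV+V^T$ presents the Alexander module, and $(sV+s^{-1}V^T)^{-1}$ represents $K$. Simple 3-knots with isometric Blanchfield pairings are isotopic.
\end{thm}

For $A\in U_g(I)$ with first block column $(P,Q)$, put $\beta_A:=QP^{-1}$.

\begin{lem}\label{lem:matrix}\
\begin{enumerate}
\item Let $P$ and $Q$ be $g\times g$ matrices over $\Lambda$ and $s\Lambda$. Suppose that $\det P(1)=\pm1$, that $\beta=QP^{-1}$ is Hermitian, and that $P^*Q'-Q^*P'=\Id$ for some $Q'$ over $\Lambda$ and $P'$ over $s\Lambda$. Then $\beta\equiv\beta_A$ modulo $s\Lambda$ for some $A\in U_g(I)$.
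\item If $K$ is simple and $g\ge m(K)$, then $\beta_A$ represents $K$ for some $A\in U_g(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Multiplying $P$ and $Q$ on the right by $P(1)^{-1}$, assume that $P(1)=\Id$. Put $C:=P^*Q$, which is Hermitian. Replacing $Q,Q'$ by $Q-CP$, $Q'-CP'$, assume that $Q(1)=0$. Write $P'^*Q'-Q'^*P'=\Theta-\Theta^*$ and replace $P',Q'$ by $P'+P\Theta$, $Q'+Q\Theta$. The four blocks now form a matrix in $U_g$ with $Q'(1)=\Id$. Right multiplication by $\left(\begin{smallmatrix}\Id&-Q'^*P'\\0&\Id\end{smallmatrix}\right)$ moves it into $U_g(I)$.

(2) Choose $g$ generators. The module has projective dimension at most one, so the relations form a projective module of rank $g$, which is free \cite{Swa}. Write it as $P\Lambda^g$; then $\det P(1)=\pm1$. Lift the matrix of $\mathrm{Bl}/z$ to a matrix $\beta$ over $s\Lambda_0$. As $\beta-\beta^*=\Theta-\Theta^*$ with $\Theta$ over $s\Lambda$, we may take $\beta$ to be Hermitian. Then $Q:=\beta P$ has entries in $s\Lambda$. Surjectivity of the adjoint of $\mathrm{Bl}$ says that $(P^*)^{-1}s\Lambda^g=\beta\Lambda^g+s\Lambda^g$, i.e.\ $s\Lambda^g=Q^*\Lambda^g+P^*s\Lambda^g$. So (1) applies.
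\end{proof}

\subsection{The signature}\label{sub:sig}
If the columns of $\binom PQ$ span a Lagrangian of $(\C^{2g},h)$, then $(P\pm iQ)^*(P\pm iQ)=P^*P+Q^*Q$ is positive definite. So
\begin{equation}\label{eq:maslov}
\det(P+iQ)/\det(P-iQ)\in S^1
\end{equation}
is a continuous function of the Lagrangian. For $A\in U_g(I)$, setting $s=e^{i\theta}$ with $0\le\theta\le\pi$ gives a loop, based at $\Id$, in the connected group of isometries of $(\C^{2g},h)$. Apply this loop to the span of the $e_i$, and let $\sigma(A)$ be the degree of \eqref{eq:maslov} along the resulting loop of Lagrangians.

\begin{lem}\label{lem:sig}
The map $\sigma:U_g(I)\to\Z$ is a homomorphism, invariant under conjugation by $U_g$ and under the inclusion into $U_{g+1}(I)$. If $\beta_A$ represents $K$, then $\sigma(A)=\sigma(K)$.
\end{lem}

\begin{proof}
The first sentence holds because $\sigma(A)$ depends additively on the class of the loop in $\pi_1$, and conjugation by a path does not change this class.

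Let $\beta$ be a Hermitian matrix over $s\Lambda_0$. Its graph, for $s=e^{i\theta}$, extends across the poles to a continuous path of Lagrangians. Close up this path inside the contractible set of graphs of Hermitian matrices, and let $\nu(\beta)$ be the degree of \eqref{eq:maslov}. Then $\nu(\beta_A)=\sigma(A)$, and $\nu$ is additive under direct sum. It is unchanged by adding a Hermitian matrix $C$ over $s\Lambda$, and by $\beta\mapsto G^*\beta G$ for $G\in GL_g(\Lambda)$, since the paths $C$ and $G$ can be contracted to $0$ and $\Id$. Adjoining redundant generators changes $\beta$ to $\beta\oplus0$, up to these two operations. Comparing two generating sets with their union, we see that $\nu(\beta)$ depends only on the pairing.

It remains to compute $\nu(S^{-1})$ for $S=sV+s^{-1}V^T$. Here \eqref{eq:maslov} is the product of $(\xi+i)/(\xi-i)$ over the eigenvalues $\xi$ of $S$. The argument of this factor lies in $(0,2\pi)$, and tends to $0$ and $2\pi$ as $\xi\to+\infty$ and $\xi\to-\infty$. So $\nu(S^{-1})$ is the increase in the number of negative eigenvalues from $S(1)=V+V^T$ to $S(-1)=-S(1)$, which is $\sigma(K)$.
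\end{proof}

\section{Barbell and handlebody diffeomorphisms}\label{sec:diff}

We follow the notation of \cite{KNT}. The surface $\Sigma_g\subset S^3\subset S^4$ bounds the horizontal and vertical handlebodies $H_h,H_v\subset S^3$, with standard meridians $a_i$ and $b_i$. The 2-spheres $S_{h,i}$ and $S_{v,i}$ meet $S^3$ in the $i$th core circles of $H_h$ and $H_v$. They form a $\Lambda$-basis of $\pi_2(S^4\setminus\Sigma_g)$. They are disjoint, except that $S_{h,i}$ and $S_{v,i}$ meet twice, with equivariant intersection number a unit times $1-t$ (see also \cite[Lemma~6.1]{CP}). So we can identify
\[
\pi_2(S^4\setminus\Sigma_g)=M_g,\qquad [S_{v,i}]=e_i,\qquad [S_{h,i}]=sf_i,\qquad x\cdot x'=z\,h(x,x').
\]
We take the lifts of the $S_{v,i}$ to the universal cover in one component of the preimage of the simply connected set $S^4\setminus H_h$.

Let $\mathcal G_g$ be the group of diffeomorphisms of $(S^4,\Sigma_g)$, each equipped with a lift to the universal cover of $S^4\setminus\Sigma_g$. There are homomorphisms
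\[
\rho:\mathcal G_g\to U_g,\qquad \pi:\mathcal G_g\to\Mod(\Sigma_g).
\]
At $s=1$, the matrix $\rho(\phi)$ is the action of $\phi$ on $H_2(S^4\setminus\Sigma_g)\cong H_1(\Sigma_g)$, where $e_i,f_i$ correspond to $a_i,b_i$. Put
\[
\Omega_g:=\rho(\ker\pi)\subset U_g(I),\qquad \Omega_g^0:=\Omega_g\cap\ker\sigma .
\]
Both groups are normalized by $\rho(\mathcal G_g)$. Each $\phi\in\ker\pi$ is isotopic in $\mathcal G_g$ to a diffeomorphism rel.\ $\Sigma_g$. Pushing the interiors of $H_v$ and $\phi H_h$ into the two hemispheres of $S^5$ gives a 3-knot
\[
K_\phi:=H_v\cup\overline{\phi H_h}
\]
with $2g+2$ critical points.

\begin{lem}\label{lem:knot}
For $\phi\in\ker\pi$, the knot $K_\phi$ is simple and is represented by $\beta_{\rho(\phi)}$. In particular, $\sigma(K_\phi)=\sigma(\rho(\phi))$.
\end{lem}

\begin{proof}
Put $A=\rho(\phi)$ and $\beta=\beta_A=QP^{-1}$. By \cite[Proposition~A.1]{KNT}, the exterior of $K_\phi$ is obtained from a thickening of the exterior of $\Sigma_g$ by attaching 3-handles along the $S_{h,i}$ on one side and along the $\phi S_{v,i}$ on the other. So $K_\phi$ is simple, and its module $M_g/(L'+AL)=\Lambda^g/P\Lambda^g$ is generated by the $e_i$. Put $\Delta=\det P$. Then $\Delta e_j=x+x'$, where $x=-\Delta\sum_i\beta_{ij}f_i\in L'$ bounds on the first side and $x'\in AL$ bounds on the second. A copy of $e_i$ pushed to the first side meets the resulting 3-chain in $x\cdot e_i=\Delta z\beta_{ij}$. Hence $\mathrm{Bl}(e_j,e_i)=z\beta_{ij}$.
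\end{proof}

\begin{lem}\label{lem:barbell}
The group $\Omega_g^0$ contains the root elements of level $I$ and the $\delta_i$. Also $\Omega_g\subset\Omega_{g+1}$.
\end{lem}

\begin{proof}
A barbell consists of two disjoint 2-spheres with trivial normal bundles, the cuffs, joined by an arc, the bar. Suppose that the cuffs of a lift of a barbell in $S^4\setminus\Sigma_g$ have classes $u,w$. Applying \cite[Lemma~2.3]{KNT} to all the lifts, we see that the barbell diffeomorphism of \cite{BG} acts by
\[
x\mapsto x+(x\cdot u)w-(x\cdot w)u=E(u,zw)x .
\]
Scaling $w$ to zero contracts the corresponding loop, so $\sigma(E(u,zw))=0$. We can multiply $w$ by any $\pm t^k$ by changing the bar and the orientation of a cuff. Taking two basis spheres with different indices as cuffs, we generate all root elements $E(\cdot,\cdot)$ of level $I$. Taking two parallel copies of one basis sphere gives $T_u(z(t^k-t^{-k}))$, and the elements $z(t^k-t^{-k})$ span $yz^2R$ over $\Z$.

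Next, take a 3-sphere that splits off the $i$th genus one summand of $(S^4,\Sigma_g)$. It meets $\Sigma_g$ in an unknot. Twist a collar of this sphere by the loop of rotations that fix the unknot pointwise. This diffeomorphism fixes $\Sigma_g$, and one of its lifts is the identity on one side of the collar and $t$ on the other. So $\delta_i\in\Omega_g$, and $\sigma(\delta_i)=0$ because $\delta_iL=L$.

Finally, an element of $\ker\pi$ can be isotoped to fix $\Sigma_g$ and a ball centered on $\Sigma_g$. We add a trivial handle inside this ball, and correct the action on $\Pi_{g+1}$ by a power of $\delta_{g+1}$.
\end{proof}

\begin{rem}\label{rem:barbell}
The proof shows that $\sigma(K_\phi)=0$ whenever $\phi$ is a composition of barbell diffeomorphisms of $S^4\setminus\Sigma_g$.
\end{rem}

We also need diffeomorphisms that move $\Sigma_g$. The boundary of a handlebody $H\subset S^4$ carries the Rokhlin quadratic form $q:H_1(\partial H;\Z/2)\to\Z/2$, which depends only on $\partial H\subset S^4$. A simple closed curve on $\partial H$ is framed by the inclusions $\partial H\subset H\subset S^4$, and $q$ vanishes on it exactly when this is the framing of the boundary of a framed disk in $S^4$. In particular $q$ vanishes on meridians of $H$. The next lemma is standard; compare \cite{Mon,Hir}.

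\begin{lem}\label{lem:extend}
A diffeomorphism between two handlebodies in $S^4$ that preserves the Rokhlin forms extends to a diffeomorphism of $S^4$.
\end{lem}

\begin{proof}
After thickening, we have to compare two embeddings of $\natural^gS^1\times B^3$ in $S^4$. Their spines are isotopic by general position. Each circle of the spine has two framings, and $q$ tells them apart.
\end{proof}

Let $\mathcal H\subset\mathcal G_g$ be the stabilizer of $H_h$. Write $(S^4,\Sigma_g)=(S^4,\Sigma_{g-1})\#(S^4,\Sigma_1)$, and let $H_{\mathrm{mix}}$ be the boundary sum of the horizontal handlebody of the first summand and the vertical handlebody of the second. Let $\alpha$ be the curve in the last summand that meets $a_g$ and $b_g$ once and whose Dehn twist $\tau_\alpha$ takes $a_g$ to $b_g$, as unoriented curves. Since $q(\alpha)=1$, the twist preserves $q$. By Lemma~\ref{lem:extend}, there is $J\in\mathcal G_g$ with $\pi(J)=\tau_\alpha$ and $JH_h=H_{\mathrm{mix}}$. Put
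\[
\mathcal G'_g:=\langle\mathcal H,J\rangle,\qquad G_g:=\rho(\mathcal G_g')\,\Omega_g^0 .
\]

\begin{prop}\label{prop:elem}\
\begin{enumerate}
\item If $\phi\in\mathcal H$ acts trivially on $H_1(\Sigma_g)$, then $\rho(\phi)\in\Omega_g^0$.
\item The group $G_g$ contains $E_g$. It is generated by $E_g$, $\Omega^0_g$, and some isometries of $\Pi_g$.
\item $E_g(I)\subset\Omega_g^0$.
\end{enumerate}
\end{prop}

\begin{proof}
The $S_{v,i}$ form a basis of $H_2(S^4\setminus H_h)$. So for $\phi\in\mathcal H$, the matrix $\rho(\phi)$ is a power of $t$ times a block upper triangular matrix with $P\in GL_g(\Z)$. By Lemma~\ref{lem:barbell}, such a matrix is determined modulo $\Omega_g^0$ by its value at $s=1$. This proves (1).

Every block upper triangular matrix in $Sp_{2g}(\Z)$ is induced by a diffeomorphism of $H_h$, which extends over $S^4$ if it preserves $q$. Root elements preserve $q$ at $s=1$. Hence $G_g$ contains the root elements that preserve $L$, as well as the block diagonal copy of $GL_g(\Z)$. The latter is generated by root elements and the isometry $-1$ of $\Pi_g$.

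The spheres $S_{v,1},\dots,S_{v,g-1},S_{h,g}$ give a basis of $H_2(S^4\setminus H_{\mathrm{mix}})$. So, up to units of $\Lambda$, the map $\rho(J)$ fixes $e_1,\dots,e_{g-1}$ and takes $e_g$ to $sf_g$. Let $F$ be the isometry $e_g\mapsto sf_g$, $f_g\mapsto-se_g$ of $\Pi_g$. Then $F^{-1}\rho(J)$ is block upper triangular with $P$ diagonal, and at $s=1$ it is supported in $\Pi_g$. Thus $\rho(J)$ agrees modulo $\Omega_g^0$ with an isometry of $\Pi_g$ that takes $\Lambda e_g$ to $s\Lambda f_g$. Conjugating by this isometry and by permutations, we find all remaining root elements in $G_g$. This proves (2). Since $G_g$ normalizes $\Omega_g^0$, statement (3) follows from Lemma~\ref{lem:barbell}.
\end{proof}

We compute signatures by stacking cobordisms. If $H,H'\subset S^4$ are handlebodies with boundary $\Sigma$, a \emph{cobordism} from $H$ to $H'$ is a compact oriented 4-manifold in $S^4\times[0,1]$ with boundary $H\times0\cup\Sigma\times[0,1]\cup H'\times1$. It is a Seifert hypersurface for $H\cup\overline{H'}\subset S^5$. A hemisphere of $S^4$ gives a cobordism $B^4$ from $H_h$ to $H_v$. Taking a boundary sum with a product gives a cobordism $\natural^{g-1}S^1\times B^3$ from $H_h$ to $H_{\mathrm{mix}}$.

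\section{A diffeomorphism with signature 16}\label{sec:16}

In this section we prove the following.

\begin{thm}\label{thm:16}
There is $\Phi\in\Omega_1$ with $\sigma(\Phi)=16$.
\end{thm}

For a knot $k\subset S^3$, let $X_k$ be its exterior, and let $\gamma$ be a meridian pushed into the interior of $X_k$. The zero framing of $\gamma$ and the $S^1$ direction give the \emph{product framing} of $\gamma\times\{1\}\subset X_k\times S^1$. Let $Z(k)$ be the result of surgery on this circle with the \emph{other} framing, and put $F_k:=X_k\times\{-1\}\subset Z(k)$.

Suppose that $c\subset X_k$ bounds a disk in $S^3$ that meets $k$ transversely in two points. Surgery on $c$ with coefficient $\pm1/2$ adds two full twists to these strands. We call this a \emph{4-move}. If $k'$ is the new knot, the surgery identifies $\partial X_{k'}$ with $\partial X_k$.

\begin{lem}\label{lem:4move}
There are a diffeomorphism $f:Z(k')\to Z(k)$ that is the identity on the boundary, and an oriented cobordism $W\subset Z(k)\times[0,1]$ from $F_k$ to $f(F_{k'})$ that is a product along the boundary, such that $\widehat W:=W\cup(N(k)\times[0,1])$ has signature zero.
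\end{lem}

\begin{proof}
\emph{A framed disk.} Puncture the disk bounded by $c$ at its two intersections with $k$, and join the punctures by a tube along an arc of $k$. This gives a possibly nonorientable surface $B\subset X_k\times\{1\}$, and we take $\gamma$ to be a meridian of the tube. We may obtain the surgery framing from the product framing by rotating once about the direction of $B$ normal to $\gamma$. Then $B$ meets the boundary of the new $D^2\times S^2$ in $\partial D^2\times\{\text{two poles}\}$. Capping off by $D^2\times\{\text{two poles}\}$ turns $B$ into an embedded disk $D\subset Z(k)\setminus F_k$, which meets $c\times S^1$ only in $\partial D=c\times\{1\}$.

The $S^1$ direction is a normal field along $B$. A rotation of $S^2$ is positive at one pole and negative at the other, so the obstructions to extending this field over the two caps are $+1$ and $-1$. Hence $D$ induces the product framing on $c\times\{1\}$. Let
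\[
Y:=(N(c)\times S^1)\cup N(D),
\]
which is $N(c)\times S^1$ with a 2-handle attached along a longitude of $c$ with the product framing. We obtain $Z(k')$ from $Z(k)$ by regluing $N(c)\times S^1$. Let $Y'$ be the result of doing this to $Y$.

\emph{The diffeomorphism.} We show that the identity of $\partial Y$ extends to a diffeomorphism $f:Y'\to Y$. Write $\partial N(c)\times S^1=c\times T^2$, and let the circle act by rotating $c$. The regluing map is $\psi^{\pm2}$, where $\psi$ rotates $c\times\{p\}$ by $u(p)$ for a map $u:T^2\to S^1$ that represents a primitive class. We take $u=1$ near the attaching circle. Then $\psi$ extends over $Y\setminus\operatorname{int}(N(c)\times S^1)$, as a product on a collar and as the identity on the 2-handle. It suffices to show that $\psi^2$ is isotopic to the identity on
\[
\partial Y=(c\times T_0)\cup(D^2\times\partial T_0),
\]
where $T_0$ is a punctured torus. The circle action extends over $\partial Y$, with orbit space a punctured torus whose boundary is the fixed set. A homotopy of $u$ on the orbit space gives an isotopy of $\psi$. We can homotope $u$ to be supported near a properly embedded arc, winding once across it. The preimage of this arc is a 2-sphere, and $\psi$ becomes the twist along it. Its square is isotopic to the identity since $\pi_1SO(3)=\Z/2$. This gives $f$, which we extend by the identity outside $Y'$.

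\emph{The cobordism.} Extend the projection to $S^1$ over the 2-handle, with values near $1$, to get maps $p:Y\to S^1$ and $p':Y'\to S^1$. The maps $p$ and $p'f^{-1}$ agree on $\partial Y$. They are homotopic rel.\ $\partial Y$ because $H^1(Y,\partial Y)\cong H_3(Y)=0$. Let $W_0\subset Y\times[0,1]$ be the transverse preimage of $-1$ under a homotopy, and let $W$ be the union of $W_0$ and $(F_k\setminus Y)\times[0,1]$. Then
\[
\widehat W=\big((S^3\setminus N(c))\times[0,1]\big)\cup W_0 ,
\]
which does not involve $k$.

To compute its signature, embed $Y$ in $S^3\times S^1$ instead, using the disk bounded by $c$ in $S^3\times\{1\}$ as the core of the 2-handle. Since surgery on $c$ gives $S^3$, the map $f$ extends to a diffeomorphism $S^3\times S^1\to S^3\times S^1$, and $\widehat W$ lies in $S^3\times S^1\times[0,1]$. Fill in both ends with $B^4\times S^1$, using $f$ at the second end. The closed 4-manifold $\widehat W\cup B^4\cup B^4$ lifts to the infinite cyclic cover of the resulting 5-manifold and separates it. This cover has the homology of $S^4$. By Mayer--Vietoris, $H_2(\widehat W;\Q)$ is the direct sum of the kernels of the inclusions into the two sides. Both kernels are isotropic, so the signature is zero.
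\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:16}]
Let $k_0$ be the unknot, with meridian $\mu$ and longitude $\ell$. Gluing $\partial X_{k_0}\times D^2$ to $X_{k_0}\times S^1$ gives $S^1\times S^3$, in which $\gamma$ is isotopic to $S^1\times\mathrm{pt}$. So the same gluing turns $Z(k_0)$ into $S^4$. Thus $Z(k_0)$ is the exterior of the torus $T=\partial X_{k_0}\times0$, and $F_{k_0}$ extends to a solid torus $H^0$ with boundary $T$ and meridian $\ell$. By our choice of surgery framing, $q(\mu)=1$. By Lemma~\ref{lem:extend}, we may identify $(H^0,\ell,\mu)$ with $(H_h,a_1,\alpha)$.

Let $C(m,n)$ be the double twist knot with $m$ and $n$ half twists, with signs chosen so that $C(-2,-2)$ is the torus knot $T_{2,3}$. Then $C(2,-2)$ is the figure-eight knot, and $C(2,2)=T_{2,-3}$. Consider the cycle of 4-moves
\[
k_0=T_{2,-1}\longrightarrow T_{2,3}=C(-2,-2)\longrightarrow C(2,-2)\longrightarrow C(2,2)=T_{2,-3}\longrightarrow T_{2,1}=k_0 .
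\]
A 4-move changes the longitude by $\pm2\operatorname{lk}(c,k)^2\mu$. The linking number is $0$ for the two middle moves. It is $\pm2$ for the two outer moves, and these twist in the same direction. So the composition of the four diffeomorphisms of Lemma~\ref{lem:4move} carries $F_{k_0}$ to a solid torus $H'\subset S^4$ with boundary $T$ and meridian $\ell+16\mu$, for a suitable orientation of $\mu$.

Stack the four cobordisms to get a cobordism $W$ from $H^0$ to $H'$. The union of the four manifolds $\widehat W$ and two 4-balls is closed and has signature zero. It is also the union of $W$ with a 4-ball and a single 2-handle. By Novikov additivity, $|\sigma(W)|\le1$.

Next put $H^i:=J^{\pm i}H^0$, with the sign chosen so that the meridian of $H^i$ is $\ell+i\mu$. In genus one $H_{\mathrm{mix}}=H_v$, so consecutive $H^i$ cobound 4-balls, which we take to be translates of one another under $J$. The two balls that meet along $H^i$ form a disk bundle over $S^2$ with boundary $H^{i-1}\cup H^{i+1}=\mathbb{RP}^3$. Its Euler number is therefore $\pm2$, and it does not depend on $i$. Hence the resulting cobordism $W'$ from $H^{15}$ to $H^0$ is a definite linear plumbing of $14$ spheres, and $|\sigma(W')|=14$.

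The meridians of $H^{15}$ and $H'$ meet once, so $K:=H^{15}\cup\overline{H'}$ is a 3-knot, with Seifert hypersurface $W'\cup_{H^0}W$. By Wall's nonadditivity formula \cite{Wall2}, the difference $\sigma(K)-\sigma(W')-\sigma(W)$ is the signature of a form on a subquotient of a Lagrangian in $H_1(T;\Q)$. It has absolute value at most $1$. Thus $12\le|\sigma(K)|\le16$, and Rokhlin's theorem forces $|\sigma(K)|=16$.

By Lemma~\ref{lem:extend}, a diffeomorphism of $S^4$ takes $H^{15}$ to $H_v$ and the meridian of $H'$ to $a_1$. By the same lemma, the image of $H'$ is $\phi H_h$ for some $\phi$ that fixes $\Sigma_1$. So $\sigma(K_\phi)=\pm16$, and by Lemma~\ref{lem:knot} we can take $\Phi=\rho(\phi)^{\pm1}$.
\end{proof}

\section{Critical points of simple 3-knots}\label{sec:main}

\subsection{Realizing isometries}\label{sub:real}
We use the following algebraic result, which is proved in Appendix~\ref{app}.

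\begin{prop}\label{prop:alg}\
\begin{enumerate}
\item For $g\ge2$, we have $U_g(I)=E_g(I)\,U_1(I)$.
\item $U_1(I)\subset\langle\delta_1\rangle E_2$.
\item The group $E_2$ has a set of generators whose commutators with $U_1(I)$ lie in $E_2(I)$.
\end{enumerate}
\end{prop}

Together with Proposition~\ref{prop:elem}, this shows that every matrix in $U_2(I)$ is induced by a diffeomorphism of $(S^4,\Sigma_2)$. That diffeomorphism may act on $\Sigma_2$ by a nontrivial element of the Torelli group, in which case it gives a homology sphere in $S^5$ and not necessarily a 3-knot. We correct this using the hyperelliptic involution $\iota$ of $\Sigma_2$.

Recall that $\Mod(\Sigma_2)/\langle\iota\rangle$ is the mapping class group of the sphere with six marked points \cite{BH}. The involution extends over every handlebody bounded by $\Sigma_2$, with quotient a ball branched along a trivial tangle of three arcs. The form $q$ has Arf invariant zero, so it corresponds to a coloring of the six points, three in each of two colors. The curve over an arc has $q=0$ exactly when the ends of the arc have different colors. In particular, for a handlebody embedded in $S^4$, each arc of the tangle joins points of different colors. Let $\Mod[q]\subset\Mod(\Sigma_2)$ be the stabilizer of $q$.

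\begin{lem}\label{lem:onto}
$\pi(\mathcal G_2')=\Mod[q]$.
\end{lem}

\begin{proof}
Place the six points on a line so that $1,2,3$ have the same color and the tangle of $H_h$ consists of the nested arcs $(3,4),(2,5),(1,6)$. Let $c_i$ be the curve over the segment from $i$ to $i+1$. The braids that preserve each color are generated by the half twists along the segments with $i\ne3$ and the full twist along the third. So $\Mod[q]$ is generated by $\iota$, $\tau_{c_3}^2$, the $\tau_{c_i}$ with $i\neq3$, and any one element that exchanges the colors. For the last we take a map that preserves the tangle and reverses its three arcs. This element, $\iota$, and $\tau_{c_3}^2$ extend over $H_h$, so they lie in $\pi(\mathcal H)$ by Lemma~\ref{lem:extend}.

For $i\ne3$, the curve $c_i$ has $q(c_i)=1$ and meets some meridian of $H_h$ once. Choose a diffeomorphism of $H_h$ that takes this meridian and $c_i$ to $a_2$ and $\alpha$. After composing with $\tau_{a_1}$ if necessary, it preserves $q$. So $\tau_{c_i}$ is conjugate to $\pi(J)$ by an element of $\pi(\mathcal H)$.
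\end{proof}

The proof of the next lemma uses the passage from genus two diagrams to bridge diagrams of surfaces, as in the work of Meier and Zupan \cite{MZ}.

\begin{lem}\label{lem:hyper}
If $\phi\in\mathcal G_2'$ and $\pi(\phi)=1$, then $\rho(\phi)\in\Omega_2^0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:knot}, we have to show that $\sigma(K_\phi)=0$. Writing $\phi$ as a word in $\mathcal H$ and $J$ gives a sequence of handlebodies $H_v,H_h,\dots,\phi H_h$ in $S^4$. Apart from the first, each consecutive pair is the image of $\{H_h,H_{\mathrm{mix}}\}$ under an element of $\mathcal G_2$. Stack the corresponding cobordisms, each of which is $B^4$ or $S^1\times B^3$, and cap off the boundary $K_\phi$ by a 4-ball. We get a closed 4-manifold $X$ with $\sigma(X)=\sigma(K_\phi)$. It consists of a manifold $X_0$, obtained from $\Sigma_2\times D^2$ by attaching the thickened handlebodies, and copies of $B^4$ and $S^1\times B^3$ that fill in the components of $\partial X_0$.

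The involution $\iota\times\Id$ extends over $X_0$. The quotient is $S^2\times D^2$ with parallel 3-handles attached, which is a punctured $S^4$. The branch surface consists of six disks $\mathrm{pt}\times D^2$ and three bands for each handlebody. Orient the disks of one color as $D^2$ and the others oppositely. Every band joins disks of different colors, so the orientation extends over the bands.

Each boundary link has double branched cover $S^3$ or $S^1\times S^2$, so it is an unlink \cite{Wald,Tol}. Cap off these unlinks by trivial disks in 4-balls. We get a closed orientable surface $F\subset S^4$ whose double branched cover is $X_0$ filled in with copies of $B^4$ and $S^1\times B^3$. By Novikov additivity and the $G$-signature theorem, $\sigma(X)=-\frac12F\cdot F=0$.
\end{proof}

\begin{prop}\label{prop:genus2}
If $A\in U_2(I)$ and $\sigma(A)=0$, then $A\in\Omega_2$.
\end{prop}

\begin{proof}
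By Propositions~\ref{prop:elem} and~\ref{prop:alg}, we have $U_2(I)\subset G_2$, and $C:=U_2(I)/\Omega_2^0$ is the image of $U_1(I)$. In $G_2/\Omega_2^0$, this image commutes with $E_2$ by Proposition~\ref{prop:alg}~(3). It also commutes with the isometries of $\Pi_2$. So $C$ is central in $G_2/\Omega_2^0$.

By Lemmas~\ref{lem:onto} and~\ref{lem:hyper}, $\rho$ induces a surjection $\Mod[q]\to G_2/\Omega_2^0$. The preimage of $C$ is the Torelli group, which in genus two is generated by twists along separating curves \cite{Pow}. The two sides of a separating curve have the same Arf invariant, and this invariant determines the curve up to the action of $\Mod[q]$. As $C$ is central, it is generated by the images of two twists, one for each Arf invariant. For Arf invariant zero we can take the standard separating curve, which bounds a disk in $H_h$. Its twist has trivial image by Lemma~\ref{lem:extend} and Proposition~\ref{prop:elem}~(1). Hence $C$ is cyclic. The homomorphism $\sigma:C\to\Z$ is nonzero by Theorem~\ref{thm:16}, so it is injective.
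\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The claim is that $\Omega_g=\{A\in U_g(I):16\mid\sigma(A)\}$ for $g\ge2$. One inclusion follows from Lemma~\ref{lem:knot} and Rokhlin's theorem. Conversely, suppose that $\sigma(A)=16n$. By Proposition~\ref{prop:alg}~(1), write $A\Phi^{-n}=A'A_1$ with $A'\in E_g(I)\subset\Omega_g^0$ and $A_1\in U_1(I)$. Then $\sigma(A_1)=0$, so $A_1\in\Omega_2\subset\Omega_g$ by Proposition~\ref{prop:genus2}. Hence $A\in\Omega_g$.
\end{proof}

\subsection{Morse numbers}\label{sub:morse}
The lower bound is a standard handle count.

\begin{lem}\label{lem:lower}
A 3-knot with at most four critical points is simple. Every simple 3-knot satisfies $\mathcal M(K)\ge2m(K)+2$.
\end{lem}

\begin{proof}
Suppose that $K$ has $n_i$ critical points of index $i$. As $\chi(K)=0$, the total number is $2(n_0+n_2)=2(n_1+n_3)$. The exterior has a handle decomposition with one 0-handle, $n_i$ handles of index $i+1$, and one 5-handle \cite[Section~6.2]{GS}. If the total is at most four and $n_0\ne1$, then $n_1\ge1$ since $K$ is connected, and so $n_3=1$. After turning $K$ upside down if necessary, the exterior has a single 1-handle, and $K$ is simple.

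Now let $K$ be simple, and let $C_*$ be the handle chain complex of the universal cover. The image of $C_1\to C_0$ is free, so the 1-cycles form a projective module. Since $C_2$ maps onto it, the 2-cycles form a direct summand of $C_2=\Lambda^{n_1}$. Hence $m(K)\le n_1$, and $2(n_1+n_3)\ge2m(K)+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m(K)=0$, then $K$ is unknotted by Theorem~\ref{thm:class}. Otherwise put $g=\max\{m(K),2\}$. By Lemma~\ref{lem:matrix}, there is $A\in U_g(I)$ such that $\beta_A$ represents $K$. By Lemma~\ref{lem:sig}, $\sigma(A)=\sigma(K)$ is divisible by $16$. By Theorem~\ref{thm:real}, $A=\rho(\phi)$ for some $\phi\in\ker\pi$. By Lemma~\ref{lem:knot} and Theorem~\ref{thm:class}, $K$ is isotopic to $K_\phi$. So $\mathcal M(K)\le2g+2$. Since $\mathcal M(K)$ is even, Lemma~\ref{lem:lower} completes the proof.
\end{proof}

\subsection{3-knots with four critical points}\label{sub:four}

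\begin{proof}[Proof of Theorem~\ref{thm:four}]
(1) By Lemma~\ref{lem:lower}, a knot with $\mathcal M\le4$ is simple with cyclic module. By Lemmas~\ref{lem:matrix} and~\ref{lem:genus1}, every simple 3-knot with cyclic module is represented by
\begin{equation}\label{eq:cyclic}
yc/a,\qquad a,c\in R,\quad (a,c)=R,\quad a\equiv1\pmod{y^2z^2},
\end{equation}
and its module is $\Lambda/(a)$. So the module has the stated form. Conversely, a polynomial $\Delta$ as in the statement equals $1+y^2z^2r$ for some $r\in R$. The matrix
\[
\begin{pmatrix}1&0\\-y&1\end{pmatrix}\begin{pmatrix}1&yz^2r\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}\in E_1(I)\subset\Omega_1^0
\]
has first column $(\Delta,\,y-y\Delta)$. By Lemma~\ref{lem:knot}, we get a knot $K_\Delta$ with four critical points, signature zero, and module $\Lambda/(\Delta)$, which is represented by $y/\Delta$.

(2) Apply Lemma~\ref{lem:knot} to the powers of $\Phi$.

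(3) The group of a summand is a retract of the group of the sum, and its Alexander module is a direct summand. So the condition is necessary. Conversely, let $K$ be represented as in \eqref{eq:cyclic}. By the Chinese remainder theorem, choose $a'\in R$ with $a'c\equiv1\pmod a$ and $a'\equiv1\pmod{y^2z^2}$. Write $a'c+ac'=1$. Then
\[
\frac y{aa'}=\frac{yc}a+\frac{yc'}{a'} .
\]
As $(a,a')=R$, the pairing of $K_{aa'}$ is the orthogonal sum of the pairing of $K$ and the pairing given by $yc'/a'$. By Lemma~\ref{lem:matrix}~(1), the latter is given by $\beta_{A'}$ for some $A'\in U_1(I)$. By Lemma~\ref{lem:sig}, $\sigma(A')=\sigma(K_{aa'})-\sigma(K)$ is divisible by $16$. So $A'\in\Omega_2$, and $yc'/a'$ represents a simple 3-knot $K'$. By Theorem~\ref{thm:class}, $K\#K'$ is isotopic to $K_{aa'}$.
\end{proof}

\appendix
\section{Elementary matrices for Section~\ref{sec:main}}\label{app}

In this appendix we prove Proposition~\ref{prop:alg}. A row is \emph{unimodular} if its entries generate the unit ideal. Besides Hilbert's irreducibility theorem, we use the following results.

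\begin{thm}\label{thm:cited}\
\begin{enumerate}
\item \textup{(Bass \cite{Bas})} If $(r_0,\dots,r_n)$ is a unimodular row over a commutative Noetherian ring of dimension less than $n$, then $(r_1+x_1r_0,\dots,r_n+x_nr_0)$ is unimodular for some $x_i$.
\item \textup{(Vaserstein \cite{Vas}, Liehl \cite{Lie})} Let $\mathcal O'$ be a ring of $S$-integers with infinitely many units in a number field with a real embedding, and let $\mathfrak f\ne0$ be an ideal. The subgroup of $SL_2(\mathcal O')$ generated by the elementary matrices with off-diagonal entry in $\mathfrak f$ contains every matrix congruent to $\Id$ modulo $\mathfrak f^2$.
\item \textup{(Grunewald--Mennicke--Vaserstein \cite{GMV}; see also \cite{Sta})} The group $Sp_4(\Z[X])$ is generated by its elementary root matrices.
\end{enumerate}
\end{thm}

We apply (2) to $\mathcal O=\Z[\xi^{\pm1}]$, where $\xi>1$ is a real algebraic number. Let $\mathcal O'$ be its integral closure and $\mathfrak f$ the conductor. The ring $\mathcal O/\mathfrak f^2$ is finite, so $SL_2(\mathcal O/\mathfrak f^2)$ is generated by elementary matrices. By (2), so is $SL_2(\mathcal O)$.

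\begin{lem}\label{lem:trans}
Let $g\ge2$, and let $v\in M_g$ be isotropic, unimodular, and equal to $e_g$ at $s=1$. Then $v\in E_g(I)e_g$.
\end{lem}

\begin{proof}
Write $v=ae_g+bf_g+w$ with $w=\sum_{i<g}(c_ie_i+d_if_i)$, and put $c=c_1$, $d=d_1$. When we speak of ideals or zeros, we regard $b$ and the $d_i$ as elements of $\Lambda$ by dividing by $s$. A \emph{move} is a root element that either fixes $e_g$ or has level $I$. Since $E_g(I)$ is normal in $E_g$, it suffices to take $v$ to $e_g$ by moves. The moves include the root elements of $E_{g-1}$, which act on $w$ alone, and the following:
\[
\begin{array}{llll}
\text{(a)}& a\mapsto a+\lambda c_i,& d_i\mapsto d_i-\bar\lambda b,&\lambda\in\Lambda;\\
\text{(b)}& a\mapsto a+\lambda d_i,& c_i\mapsto c_i+\bar\lambda b,&\lambda\in s\Lambda;\\
\text{(c)}& a\mapsto a+\lambda b,&&\lambda\in yR;\\
\text{(d)}& c_i\mapsto c_i+\lambda a,& b\mapsto b-\bar\lambda d_i,&\lambda\in I;\\
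\text{(e)}& d_i\mapsto d_i+\lambda a,& b\mapsto b+\bar\lambda c_i,&\lambda\in sI;\\
\text{(f)}& b\mapsto b+\lambda a,&&\lambda\in yz^2R.
\end{array}
\]
It is enough to reach $c=1-t$. Indeed, (a) then makes $a=1$, and (d) and (e) make $w=0$. By isotropy $b$ is then real, and (f) makes it zero. The plan is to arrange that $\Lambda/(a)$ is a ring $\mathcal O$ as above onto which $R$ surjects. Put $j:=y^2z^2=(t-t^{-1})^2$.

\emph{Step 1: we make $a\equiv1$ and $c\equiv1-t$ modulo $j$.} At $t=-1$, the entry $a$ is odd and all the others are even. Use moves to minimize $|a(-1)|$. By (d) and (e), we can make each entry of $w(-1)$ smaller than $a(-1)$ in absolute value. By (a), (b), and minimality, these entries are then zero. So at any minimizing vector, $a(-1)$ divides $w(-1)$. Having made $w(-1)=0$, apply (a) with $\lambda=1$; we find that $a(-1)$ divides $b(-1)$ too. Hence $a(-1)=\pm1$, and $a$ is a unit modulo $j$. Now (d) makes $c\equiv1-t$, and then (a) makes $a\equiv1$.

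In Steps 2--5 all parameters are divisible by $j$, so these congruences persist. A \emph{generic} integer $n$ is one that avoids a finite set.

\emph{Step 2: we make $a$ and $c$ coprime in $\Q[t^{\pm1}]$.} The entries of $w$ have finitely many common zeros in $\C^\times$, as $c\ne0$. By (c) with $\lambda=njy$ for generic $n$, we make $a$ nonzero at all of them. Now use $E_{g-1}$ to add to $c$, in turn, generic integer multiples of $jyd$ and of $jc_i$, $jyd_i$ for $i\ge2$. The other entries of $w$ change only by multiples of $d$. So afterwards $c$ is nonzero at every zero of $a$.

\emph{Step 3: we find a unimodular real part.} Write the row $\mathbf v=(a,yb,c_1,yd_1,\dots)\in\Lambda^{2g}$ as $\mathbf p+t\mathbf q$ with $\mathbf p,\mathbf q\in R^{2g}$. The $2\times2$ minor of $(\mathbf p,\mathbf q)$ that belongs to two entries $x,x'$ of $\mathbf v$ is
\[
[x,x']=(\bar xx'-x\bar x')/(t-t^{-1}).
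\]
We have $[a,c]\equiv-1\pmod j$. At a complex zero of $[a,c]$, one of $a\bar a$, $c\bar c$ is nonzero. Otherwise, by symmetry, we may suppose that $a=0$ there. Then $c\ne0$, $\bar c=0$ and $\bar a\ne0$ by Step 2, so $[a,c]\ne0$, a contradiction. Move (e) with $i=1$ and $\lambda=njs$ fixes $a$ and $c$, adds $nja\bar a$ to $[a,yd]$, and subtracts $njc\bar c$ from $[c,yb]$. For generic $n$, these three minors have no common complex zero.

The ideal that they generate then contains a nonzero integer, and $[a,c]$ is nonzero modulo every prime number. So $\mathbf p$ and $\mathbf q$ are linearly independent modulo all but finitely many maximal ideals of $R$. None of the exceptional ideals contains $j$, so modulo each of them $\mathbf p$ or $\mathbf q$ is nonzero. By the Chinese remainder theorem, $\mathbf p+\kappa\mathbf q$ is unimodular for some $\kappa\in jR$. Let $\epsilon:\Lambda\to R$ be the $R$-linear map with $\epsilon(1)=1$ and $\epsilon(t)=\kappa$. Then $\epsilon(\mathbf v)=:(a',b',w')$ is unimodular, and both $a'$ and the first entry of $w'$ are $1$ modulo $j$.

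\emph{Step 4: we make $\epsilon(a)=1$.} Moves with real parameters act on $\mathbf v$ by matrices over $R$, so they commute with $\epsilon$. The row $(j^2a',b',w')$ is unimodular, $(b',w')$ has at least three entries, and $\dim R=2$. By Theorem~\ref{thm:cited}~(1), adding suitable multiples of $j^2a'$ to the entries makes $(b',w')$ unimodular. We make the required changes to $w'$ by (d) and (e). These change $b'$ by a combination of the new entries of $w'$ plus a multiple of $j^2a'$, and we adjust that multiple by (f). So $(b',w')$ becomes unimodular. In the same way, (a), (b), and (c) allow us to add to $a'$ any element of the ideal $j\cdot(b',w')=jR$. So we can make $a'=1$.

The conditions $a\equiv1\pmod j$ and $\epsilon(a)=1$ have three consequences.
\begin{itemize}
\item $(a,\bar a)=\Lambda$. Write $a=a_0+ta_1$ with $a_0,a_1\in R$. A maximal ideal that contains $a$ and $\bar a$ does not contain $t-t^{-1}$. So it contains $a_1$ and $a_0$, and hence $\epsilon(a)=1$.
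\item $R\to\Lambda/(a)$ is onto. Every class has a representative $x$ divisible by $\bar a$, and $x+\bar x$ represents the same class.
\item The row $(a,w)$ is unimodular. By isotropy, a maximal ideal that contains it also contains $b\bar a$, and hence $b$.
\end{itemize}

\emph{Step 5: we make $a$ irreducible with a real zero $\xi>1$.} Using $E_{g-1}$ as in Step 2, make $c$ nonzero at the zeros of $a$. By (d) with $\lambda=nj$ for generic $n$, make it nonzero at the zeros of $\bar a$ as well. Since $a=1+(t-\kappa)a_1$, the element $a$ is now coprime in $\Q[t^{\pm1}]$ to $F:=j(t-\kappa)c\bar c$. Move (a) replaces $a$ by $a+nF$ for any $n\in\Z$, and $\epsilon(F)=0$. By Hilbert's theorem, $a+nF$ is irreducible over $\Q$ for infinitely many $n$ of each sign. Choose such an $n$ for which $a+nF$ is negative at some real point $t>1$. Its value at $t=1$ is $1$, so it is primitive and has a real zero $\xi>1$.

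\emph{Step 6: we make $c=1-t$.} Now $\mathcal O:=\Lambda/(a)=\Z[\xi^{\pm1}]$ is a quotient of $R$ in which $j$ is a unit, and the row $(c_1,yd_1,\dots)$ is unimodular over $\mathcal O$. If $g=2$, the root elements of $E_1$ induce all elementary operations on this row. They generate $SL_2(\mathcal O)$, so we can make $c\equiv1-t\pmod a$. If $g\ge3$, the row has at least four entries, and we reach the same congruence using $E_{g-1}$, by the argument of Step 4 applied over $\mathcal O$. Thus $c=1-t-\lambda a$, and $\lambda\in I$ since $c(1)=0$. Move (d) finishes the proof.
\end{proof}

For $u\in\{e_g,f_g\}$, let $\mathcal N(u)\subset U_g$ consist of the isometries that fix $u$ and act trivially on $u^\perp/u$. An element of $\mathcal N(e_g)$ is determined by the image of $sf_g$, which is an isotropic vector with $b=s$. Any such vector is taken to $sf_g$ by the moves (a), (b), (c), which lie in $\mathcal N(e_g)$. If the vector equals $f_g$ at $s=1$, these moves have level $I$. The same holds for $f_g$ by symmetry. Hence
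\begin{equation}\label{eq:heis}
\mathcal N(u)\subset E_g,\qquad \mathcal N(u)\cap U_g(I)\subset E_g(I).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
(1) Let $A\in U_g(I)$ with $g\ge2$. By Lemma~\ref{lem:trans}, after multiplying by an element of $E_g(I)$ we may assume that $A$ fixes $e_g$. Then $A(sf_g)$ has $b=s$, and by the preceding paragraph we may assume that $A$ fixes $f_g$ too. So $A\in U_{g-1}(I)$, and we induct.

(3) Let $v_1\in s\Pi_1$ be isotropic and let $\lambda\in s\Lambda$. Conjugation by $E(e_2,v_1)$ takes $E(f_2,\lambda v_1)$ to
\[
E(f_2-v_1,\lambda v_1)=E(f_2,\lambda v_1)\,T_{v_1}(-\lambda-\bar\lambda).
\]
Taking $\lambda=-sr$, we get
\begin{equation}\label{eq:comm}
T_{v_1}(yr)\in\langle\mathcal N(e_2),\mathcal N(f_2)\rangle\quad\text{for all }r\in R.
\end{equation}
The cases $v_1=se_1$ and $v_1=f_1$ show that $\mathcal N(e_2)$ and $\mathcal N(f_2)$ generate $E_2$. The group $U_1(I)$ normalizes each of them, so the commutators lie in $E_2(I)$ by \eqref{eq:heis}.

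(2) By Lemma~\ref{lem:genus1}, it suffices to treat $A=\left(\begin{smallmatrix}a&yb\\yc&d\end{smallmatrix}\right)$ as in that lemma. Put $X=y^2$, so that $R=\Z[X]$ and $a\equiv d\equiv1\pmod X$. After multiplying by a root element $T_{e_1}(ny)$, we may assume that $X$ divides $b$. The form $\omega:=yh$ is the standard symplectic form on the $R$-span of $e_1,e_2,f_1/y,f_2/y$. In this basis, $A$ becomes $\left(\begin{smallmatrix}a&b\\Xc&d\end{smallmatrix}\right)\oplus\Id\in Sp_4(\Z[X])$, which equals $\Id$ at $X=0$.

By Theorem~\ref{thm:cited}~(3), this is a product of elementary matrices. Split off the constant term of each parameter and move the constant factors to the right, where they cancel. This writes $A$ as a product of $Sp_4(\Z)$-conjugates of elementary matrices with parameter in $XR$. Each of these is a product of at most three transvections
\[
x\mapsto x+Xr\,\omega(x,u)u,\qquad r\in R,\ u\in\Z^4 .
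\]
Indeed, a long root matrix is one such transvection, and a short root matrix is a product of transvections along $u+u'$, $u$ and $u'$. The displayed transvection equals $T_v(yr)$, where $v=yu=\sum_i(yp_ie_i+q_if_i)$ with $p_i,q_i\in\Z$. After conjugating by the block diagonal subgroup $SL_2(\Z)\subset E_2$, we may assume that $q_2=0$. Then $v=v_1+yp_2e_2$ with $v_1\in s\Pi_1$ isotropic, and
\[
T_v(yr)=T_{v_1}(yr)\,E(e_2,y^2p_2rv_1)\,T_{e_2}(y^3p_2^2r).
\]
All three factors lie in $E_2$ by \eqref{eq:heis} and \eqref{eq:comm}.
\end{proof}

\end{document}
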